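\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\kk}{\langle k\rangle}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\title{Well-conditioned Generalized Plane Waves:\\ Riesz bases on convex polygons at every frequency}
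\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The usual plane wave bases of Trefftz methods, and the Generalized Plane Waves (GPWs) that replace them in inhomogeneous media, become severely ill-conditioned as the number of directions grows. We determine how well conditioned a plane wave basis can be. On any convex polygon of diameter $h$, and for any wavenumber $k>0$, an explicit sequence of complex directions gives a Riesz basis of the whole space of Helmholtz solutions. In a flux norm its constants depend only on the shape of the polygon. In the norm of the Ultra-Weak Variational Formulation, every finite subfamily has condition number at most $C\sqrt{1+kh}$, whatever its size. No complete family of plane waves does better.

For a variable wavenumber, a least-norm normalization of amplitude-based GPWs preserves these bounds, uniformly in the order of the GPWs, on elements of size up to $ck^{-1/2}$. Truncated expansions converge exponentially inside the element once they contain two functions per wavelength of its perimeter. For a constant wavenumber we also show that exponential convergence up to the boundary forces small eigenvalues, and that $O(\log(1/\mathrm{tol}))$ of them suffice at every frequency.
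\end{abstract}

\section{Introduction}

We consider time-harmonic waves in two dimensions, governed by
\begin{equation}\label{eq:Helm}
\Delta u+\kappa^2(x)u=0,
\end{equation}
and the local bases used to approximate them in Trefftz and quasi-Trefftz methods. This article constructs plane waves and generalized plane waves whose condition number stays bounded as their number grows, and finds its dependence on the frequency.

A Trefftz method approximates $u$ on each mesh element by exact solutions of the equation \cite{HMP}. For a constant wavenumber $k$ the standard choice is $p$ plane waves with equispaced directions, as in the Ultra-Weak Variational Formulation (UWVF) \cite{CD}. These spaces approximate very well \cite{MHP}, but their bases are almost linearly dependent, and this has limited the methods from the start \cite[\S4.3]{HMP}. On a disc, the smallest eigenvalue of the Gram matrix decays faster than exponentially in $p$ \cite{CN}. The common remedies are to limit $p$ \cite{HMK} or to discard part of the space \cite{BBDT}.

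Parolin, Huybrechs and Moiola \cite{PHM} showed that no choice of real directions is stable on a disc, whereas evanescent plane waves form a continuous frame there. The ball is treated in \cite{GMP}. The finite sets used in these works are obtained by sampling, are redundant, and require regularization. The extension of the theory to other domains and to discrete sets is listed as open in \cite{MGP}. Waves attached to the sides of a rectangle appear in the Wave Based Method \cite{Des} and in the conforming method of \cite{GDP}.

When $\kappa$ varies, exact solutions are replaced by approximate ones. Generalized Plane Waves (GPWs) modify either the phase \cite{IGD,IGS,FI} or the amplitude \cite{IG} of a plane wave; see also \cite{HW}. Their interpolation theory concerns a fixed number of functions on a shrinking element. Imbert-G\'erard observed in \cite{IG} that ill-conditioning limits the accuracy of amplitude-based GPWs, and that it depends on the normalization, that is, on the free parameters of the construction. That article ends with two questions: how the normalization affects the conditioning, and how GPWs behave at high frequency.

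We address both questions on an arbitrary convex polygon $K$ of diameter $h$. To an edge of length $L$ we attach the plane waves that enter $K$ through it with tangential wavenumbers
\begin{equation}\label{eq:intro}
\pm\Big(\frac{(2m+1)\pi}{L}-\frac ih\Big),\qquad m=0,1,2,\dots,
\end{equation}
and we add one more wave for the whole polygon. The main results are the following.
\begin{itemize}
\item These waves form a Riesz basis of the space of Helmholtz solutions in $K$. In a flux norm the constants are independent of $k$ and $h$. The UWVF element matrix of any finite subfamily has condition number at most $C\sqrt{1+kh}$ (Theorem~\ref{thm:Riesz}).
\item The same bounds hold for amplitude-based GPWs of any order, and these approximate all solutions of \eqref{eq:Helm} with bounded coefficients. In an analytic propagative medium the restriction is $kh^2\le c$ (Theorem~\ref{thm:GPW}).
\item The order $\sqrt{1+kh}$ cannot be improved by any choice of real or complex directions and of scalings (Theorem~\ref{thm:opt}).
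\end{itemize}

The closest earlier result belongs to complex analysis. Levin and Lyubarskii \cite{LL} constructed Riesz bases of exponentials $e^{\lambda z}$ in the Smirnov space of holomorphic functions on a convex polygon, and Sedletskii \cite{Sed} studied exponents in one arithmetic progression per edge. This corresponds to $k=0$, and we follow their strategy of a generating function and Lagrange interpolation. Our dual functionals are built from the edge transforms of the Fokas method \cite{Fok}.

Two difficulties are new when $kh$ is large. First, the directions attached to different edges crowd together along the circle of real directions. The imaginary shift in \eqref{eq:intro} keeps them apart. Second, waves that graze an edge are degenerate. The flux norm accounts for this, and these waves are the source of the factor $\sqrt{1+kh}$.

Section~\ref{sec:constr} constructs the functions. Section~\ref{sec:cond} studies their conditioning for a constant wavenumber, and Section~\ref{sec:ext} extends the study to \eqref{eq:Helm}. Section~\ref{sec:opt} proves optimality and discusses accuracy up to the boundary.

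We translate and dilate so that the centroid of $K$ is $0$ and $h=1$. Thus $k$ stands for $kh$ from now on, and we write $\kk=1+k$. The positive constants $c,C$ depend only on the shape of $K$, and $A\simeq B$ means $cB\le A\le CB$.

\section{Construction of the GPWs}\label{sec:constr}

An amplitude-based GPW is a plane wave multiplied by a polynomial. We keep this ansatz from \cite{IG}, and change the choice of the direction and of the free coefficients of the polynomial.

\subsection{Edge-based versus equispaced directions}

Let $v_1,\dots,v_N$ be the vertices of the open convex polygon $K$, numbered counterclockwise and cyclically. Edge $e$ joins $v_e$ to $v_{e+1}$. It has length $L_e\le1$, tangent $\bt_e=(\cos\alpha_e,\sin\alpha_e)$ and \emph{inward} normal $\bn_e=(-\sin\alpha_e,\cos\alpha_e)$, with $0<\alpha_e-\alpha_{e-1}<\pi$. The coordinates $(s,y)$ of edge $e$ are defined by $x=v_e+s\bt_e+y\bn_e$.

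Fix $k>0$. A complex direction is a point $\zeta=\theta+i\eta$ of the cylinder $\C/2\pi\mathbb Z$. We set
\[
\xi(\zeta)=k(\cos\zeta,\sin\zeta),\qquad E_\zeta(x)=e^{i\xi(\zeta)\cdot x},\qquad H(\zeta)=\log\max_{\overline K}|E_\zeta|.
\]
The dot product is bilinear and $|\xi|$ is the Hermitian norm, so $k\le|\xi|\simeq ke^{|\eta|}$. We have $\xi\cdot\bt_e=k\cos(\zeta-\alpha_e)$ and $\xi\cdot\bn_e=k\sin(\zeta-\alpha_e)$, and we will often use
\begin{equation}\label{eq:cot}
\cot\frac{\varphi-\varphi'}2=\frac{\sin\varphi+\sin\varphi'}{\cos\varphi'-\cos\varphi}.
\end{equation}

For $s$ in the closed second or fourth quadrant, let $\beta(s)$ be the square root of $k^2-s^2$ in the closed first quadrant. Define $\phi(s)$ by $k\cos\phi=s$ and $k\sin\phi=\beta(s)$. Then $\phi$ maps the open fourth quadrant conformally onto $\{0<\theta<\pi/2,\ \eta>0\}$, and
\[
\phi(-s)=\pi-\phi(s),\qquad \phi'=-1/\beta .
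\]
The contour $\gamma_e=\alpha_e+\phi(\R)$ has three straight pieces. We orient it from $\alpha_e+i\infty$ through $\alpha_e$ and $\alpha_e+\pi$ to $\alpha_e+\pi-i\infty$. The complement of $\Gamma=\bigcup_e\gamma_e$ consists of the half-strips
\[
\Sigma_e^+=\{\alpha_{e-1}<\theta<\alpha_e,\ \eta>0\},\qquad
\Sigma_e^-=\{\alpha_{e-1}<\theta-\pi<\alpha_e,\ \eta<0\}.
\]
Since $\im\xi\cdot\bt_e=k\sinh\eta\,\sin(\alpha_e-\theta)$, we have
\begin{equation}\label{eq:H}
e^{H(\zeta)}=|E_\zeta(v_e)|\quad\text{on }\overline{\Sigma_e^\pm}.
\end{equation}
For $\zeta\in\gamma_e$, we have $|E_\zeta|=e^{H(\zeta)}$ on the whole edge $e$.

\begin{dfn}\label{def:W}
For $j=(e,m)\in\cJ:=\{1,\dots,N\}\times\mathbb Z$, let
\[
s_j=\frac{(2m+1)\pi}{L_e},\quad \tau_j=s_j-i\sgn s_j,\quad \beta_j=\beta(\tau_j),\quad \delta_j=\frac1{|\beta_j|},\quad \zeta_j=\alpha_e+\phi(\tau_j).
\]
The points $\zeta_j=\theta_j+i\eta_j$ are called nodes, and $\xi_j:=\xi(\zeta_j)=\tau_j\bt_e+\beta_j\bn_e$. Let $\zeta_0$ be a point of the circle $\eta=1$ at maximal distance from the union of $\Gamma$ and the nodes, and let $\xi_0=\xi(\zeta_0)$. With $\cJ_0=\cJ\cup\{0\}$, the normalized waves are
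\[
W_j=\Big(\frac{\delta_j}{|\xi_j|}\Big)^{1/2}e^{-H(\zeta_j)}E_{\zeta_j}\quad(j\in\cJ),\qquad
W_0=\kk^{-1/2}e^{-H(\zeta_0)}E_{\zeta_0}.
\]
\end{dfn}

From $|\tau_j\pm k|\ge1$, $|s_j|\ge\pi$ and $\re\beta_j\,\im\beta_j=|s_j|$ we get, for $j\in\cJ$,
\begin{equation}\label{eq:basic}
\delta_j\le1,\qquad |\xi_j|\simeq\kk+|s_j|,\qquad |\xi_j|\delta_j\le1+2\im\beta_j .
\end{equation}
The indices with a given edge and a given sign of $s_j$ form a \emph{branch}. The number $\delta_j$ is the local spacing of the nodes along a branch.

\begin{lmm}\label{lmm:nodes}
(i) From any finite $J\subset\cJ$ one can remove at most $2N$ indices so that the others satisfy $\sum\delta_j\le C\diam\{\zeta_j:j\in J\}$. In particular $\sum\delta_j\le C$ over the nodes of any horizontal band of height one.

(ii) The distance from $\zeta_0$ to $\Gamma$ and to the nodes is at least $c$.
\end{lmm}

\begin{proof}
By symmetry consider a branch with $s_j>0$. It lies on the curve
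\begin{equation}\label{eq:curve}
k\sinh\eta\,\sin(\theta-\alpha_e)=1,\qquad 0<\theta-\alpha_e<\pi/2 .
\end{equation}
This is a monotone graph, so each arc is at most $\sqrt2$ times as long as its chord. The arc from $\zeta_j$ to the next node has length $\int_{s_j}^{s_j+2\pi/L_e}|\beta(s-i)|^{-1}ds\simeq\delta_j$. Removing the last index of $J$ on each branch gives (i).

For (ii) we use
\begin{equation}\label{eq:sin}
|\sin\vartheta-\sin\vartheta'|\ge1-\cos(\vartheta-\vartheta'),\qquad \vartheta,\vartheta'\in[0,\pi/2].
\end{equation}
By \eqref{eq:curve}, the nodes of a branch with $|\eta_j-1|\le r\le1/2$ have values of $\sin(\theta_j-\alpha_e)$ that differ by $O(r)$. Their angles thus lie in an interval of length $O(\sqrt r)$. If $r$ is small in terms of $N$, some angle is at distance at least $r$ from these $N$ intervals and from all the $\alpha_e$.
\end{proof}

\subsection{A linear system}

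Let $q\ge1$, and let $\kappa^2$ be bounded on $K$ and of class $\mathcal C^q$ near $0$. The reference wavenumber $k>0$ is free, the natural choice being $k^2=\kappa^2(0)$ when this is positive. Let $V$ be the Taylor polynomial of degree $q-1$ of $\kappa^2-k^2$ at $0$. For a polynomial $Q=\sum_{|\nu|\le q+1}\mu_\nu x^\nu$ and $\xi=\xi(\zeta)$, consider the conditions
\begin{equation}\label{eq:sys}
\mu_{0}=1,\qquad \partial^\nu\big(\Delta Q+2i\xi\cdot\nabla Q+VQ\big)(0)=0\quad\text{for }|\nu|\le q-1 .
\end{equation}
They imply the quasi-Trefftz property $(\Delta+\kappa^2)(QE_\zeta)=O(|x|^q)$. As shown in \cite{IG}, the system is always solvable: the coefficients with $\nu_1\le1$ can be prescribed, and the others follow by substitution.

\subsection{Construction of solutions}

In \cite{IG} the free coefficients are set to zero. We use them instead to minimize
\[
\|Q\|_{\mathcal H}^2=\sum_\nu4^{|\nu|}|\mu_\nu|^2 .
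\]
This is the norm of the Hardy space $\mathcal H$ of the bidisc $\mathbb D=\{z\in\C^2:|z_1|,|z_2|<2\}$.

\begin{algorithm}[H]
\caption{Edge-based GPWs of order $q$, up to the tangential wavenumber $R$}\label{algo}
\begin{algorithmic}[1]
\For{$j=0$ and all $j\in\cJ$ with $|s_j|\le R$}
\State Compute $\xi_j$ and $W_j$ from Definition~\ref{def:W}
\State $Q_j\gets$ the solution of \eqref{eq:sys}, with $\xi=\xi_j$, of least norm in $\mathcal H$
\State $G_j\gets Q_jW_j$
\EndFor
\end{algorithmic}
\end{algorithm}

The algorithm returns at most $R|\partial K|/\pi+N+1$ functions. The function $G_j$ does not depend on $R$, so the families are nested. If $\kappa=k$, then $G_j=W_j$.

\section{Conditioning properties}\label{sec:cond}

In this section the wavenumber is constant. We introduce the norms, prove the upper bound, construct a generating function, and use it to prove the lower bound. Theorem~\ref{thm:Riesz} follows in the fifth step. For a sequence $a=(a_j)$, $\|a\|$ is its $\ell^2$ norm.

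We use two classical results \cite[Chapters I, II and VI]{Gar}. A measure $M$ on a half-plane is a Carleson measure if every disc of radius $r$ centered on the boundary line has mass at most $Cr$. By Carleson's theorem, the Poisson and Cauchy integrals then map $L^2$ of that line boundedly into $L^2(M)$. Second, the Hilbert transform is bounded on $L^2(w)$ and $L^2(1/w)$ for a Muckenhoupt $A_2$ weight $w$, with a norm controlled by the $A_2$ constant.

\subsection*{Step 1}

We first set up the norms. Let $X$ be the space of $u\in H^1(K)$ with $\Delta u\in L^2(K)$ and $\partial_\bn u\in L^2(\partial K)$, and let
\[
\cL=\Delta+k^2,\qquad \cI u=\partial_\bn u+i\kk u,\qquad \T=\{u\in X:\cL u=0\}.
\]
We write $\|\cdot\|_D$ for the norm of $L^2(D)$, and
\[
\|u\|_{1,D}=\|\nabla u\|_D+\kk\|u\|_D,\qquad \|u\|_\partial^2=\int_{\partial K}|\nabla u|^2+\kk^2|u|^2 .
\]
The impedance problem is well posed, that is, $(\cL,\cI):X\to L^2(K)\times L^2(\partial K)$ is an isomorphism. Since $K$ is convex, its solution lies in $H^2(K)$ when the boundary datum is smooth and vanishes near the vertices \cite{Gri}. Hence $H^2(K)$ is dense in $X$, $H^2(K)\cap\T$ is dense in $\T$, and it suffices to prove estimates in $H^2(K)$.

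Melenk's argument \cite[Proposition 8.1.4]{Mel} gives, for all $k>0$,
\begin{equation}\label{eq:Rel}
\|u\|_{1,K}+\|u\|_\partial\le C\big(\|\cL u\|_K+\|\cI u\|_{\partial K}\big).
\end{equation}
We recall it, since our impedance parameter is $\kk$. Call $Y$ the left side and $Z$ the bracket. The imaginary part of Green's formula bounds $\kk^2\|u\|_{\partial K}^2$, and hence $\|\partial_\bn u\|^2_{\partial K}$, by $C(YZ+Z^2)$. Rellich's identity
\[
2k^2\|u\|_K^2+\int_{\partial K}|x\cdot\bn|\,\big(|\nabla u|^2-k^2|u|^2\big)
=-2\re\int_{\partial K}\partial_\bn u\;x\cdot\nabla\bar u-2\re\int_K\cL u\;x\cdot\nabla\bar u
\]
gives the same bound for $k^2\|u\|_K^2+\|\nabla u\|_{\partial K}^2$. The real part of Green's formula and Friedrichs' inequality then give $Y^2\le C(YZ+Z^2)$.

In particular $\|u\|_\partial\simeq\|\cI u\|_{\partial K}$ on $\T$. The Gram matrix for the latter norm is the element matrix that is inverted in the UWVF. For $k\ge1$ the usual impedance parameter $k$ gives an equivalent norm.

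The norm $\|\cdot\|_\partial$ overweights waves that graze an edge. To correct this, define for $z\in\C$
\[
b(z)=(1+|z-k|)^{1/2}(1+|z+k|)^{1/2},\qquad \omega(z)=\frac{b(z)}{\kk+|z|}.
\]
For a propagating wave with tangential wavenumber $\tau$, $\omega(\tau)$ is a regularized sine of the angle between the wave and the edge. We have $c\kk^{-1/2}\le\omega\le1$ and
\begin{equation}\label{eq:A1}
\omega(\tau)^{-1}\simeq1+\sum_\pm k^{1/2}(1+|\tau\pm k|)^{-1/2},\qquad\tau\in\R .
\end{equation}
Each term on the right is an $A_1$ weight with an absolute constant. So $\omega$ is an $A_2$ weight uniformly in $k$.

\begin{dfn}
For a function $f$ on edge $e$, let $\widehat f(\tau)=\int_0^{L_e}f(v_e+s\bt_e)e^{-i\tau s}ds$ and $[f]_{e,\pm}^2=\int_\R\omega^{\pm1}|\widehat f|^2d\tau$. The flux norm is given by
\[
\|u\|_*^2=\sum_e\Big(\kk^2[u]_{e,+}^2+[\partial_\bt u]_{e,+}^2+[\partial_\bn u]_{e,-}^2\Big).
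\]
\end{dfn}

Since $\omega(\tau)/\omega(\tau')\le(1+|\tau-\tau'|)^2$, convolution with the Fourier transform of a compactly supported extension of $\chi$, or of $1$, gives
\begin{equation}\label{eq:temp}
[\chi f]_{e,\pm}\le C\|\chi\|_{\mathcal C^2}[f]_{e,\pm},\qquad \sup_\R\omega^{\pm1}|\widehat f|^2\le C[f]_{e,\pm}^2 .
\end{equation}

\begin{lmm}\label{lmm:norms}
For $u\in X$ and smooth $\chi$,
\begin{itemize}
\item[(a)] $\|u\|_\partial^2\le C\kk^{1/2}\|u\|_*^2$ and $\|\chi u\|_*\le C\|\chi\|_{\mathcal C^3(\overline K)}\|u\|_*$;
\item[(b)] $\kk\,|u(v_e)|^2\le C\|u\|_*^2$ at every vertex;
\item[(c)] $\|u\|_*\le C(\|u\|_\partial+\|\cL u\|_K)$.
\end{itemize}
\end{lmm}

\begin{proof}
Part (a) follows from the bounds on $\omega$, from \eqref{eq:temp}, and from $[u]_{e,-}\le C\kk^{1/2}[u]_{e,+}$. For (b), write
\begin{equation}\label{eq:vertex}
\widehat{\partial_\bt u}-i\tau\widehat u=u(v_{e+1})e^{-i\tau L_e}-u(v_e).
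\end{equation}
Integrate the squared modulus over the interval of length $2\pi\lceil\kk\rceil/L_e$ starting at $2\kk$. There $\omega\simeq1$, and the cross term on the right integrates to zero.

For (c), the only term not directly bounded by $\|u\|^2_\partial$ is $\int_J\omega^{-1}|\widehat{\partial_\bn u}|^2$, where $k\ge1$ and $J=\{\tau\in\R:|\beta(\tau)|\le c_0k\}$, with $c_0$ small. On $J$ we have $\omega^{-1}d\tau\le C|d\beta|$. In the coordinates of edge $e$, let $y_{\max}=\max_{\overline K}y$, and apply Green's formula to $u$ and
\[
\psi=\chi(y)e^{-i\tau s+i\beta y},\qquad \chi(y)=(1-y/y_{\max})^2,\qquad\beta=\beta(\tau).
\]
Edge $e$ contributes $\widehat{\partial_\bn u}-(i\beta+\chi'(0))\widehat u$. The second term is harmless, because $\omega^{-1}(1+|\beta|)^2\le Ck^2$ on $J$. Another edge parallel to $e$ contributes nothing.

We have $\cL\psi=(2i\beta\chi'+\chi'')e^{-i\tau s+i\beta y}$. Slice the volume integral along the lines $s=\text{const}$. Up to bounded factors depending on $\tau$, each slice and each remaining edge contributes terms
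\[
I(\tau)=\int_0^{y_{\max}}g(y)e^{i(\beta-\lambda\tau)y}dy .
\]
Here $\lambda=ds/dy$ is the slope of the segment and $g$ does not depend on $\tau$. Moreover $|g|\le C(|\nabla u|+k|u|)$ on edges and $|g|\le C(|\cL u|+k|u|)$ on slices.

On each of the two components of $J$, $\beta$ runs through $[0,c_0k]\cup i[0,c_0k]$. The point $\beta-\lambda\tau$ lies in the closed upper half-plane, and it is a bi-Lipschitz function of $\beta$, because $|\lambda\,d\tau/d\beta|\le1/2$ for $|\beta|\le c_0k$. Plancherel's theorem for real $\beta$ and Carleson's theorem for imaginary $\beta$ give $\int_J|I|^2|d\beta|\le C\int|g|^2$. We conclude by Minkowski's inequality in $s$ and by \eqref{eq:Rel}.
\end{proof}

\subsection*{Step 2}

We now bound a sum of waves by its coefficients. Let $K_r=\{x\in K:\dist(x,\partial K)>r\}$.

\begin{lmm}\label{lmm:upper}
For every finitely supported $(a_j)_{j\in\cJ_0}$,
\[
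\Big\|\sum a_jW_j\Big\|_*\le C\|a\|,\qquad \Big\|\sum a_j(1+|\xi_j|)W_j\Big\|_K\le C\|a\| .
\]
If only indices $j\in\cJ$ with $|s_j|>R\ge k$ occur, the second sum has norm at most $Ce^{-r\sqrt{R^2-k^2}}\|a\|$ in $L^2(K_r)$.
\end{lmm}

\begin{proof}
By Lemma~\ref{lmm:nodes}(ii), $\zeta_0$ lies in some $\Sigma_e^+$, away from its sides. So $|W_0|\le\kk^{-1/2}e^{-ck|x-v_e|}$ on $\overline K$, and $\|W_0\|_\partial\le C$. With \eqref{eq:Rel} and Lemma~\ref{lmm:norms}(c), this takes care of $j=0$.

\emph{The volume.} Consider one branch, in the coordinates of its edge. Up to constant factors of modulus at most one, $e^{-H(\zeta_j)}E_{\zeta_j}$ equals $e^{\pm s}e^{is_js}e^{i\beta_jy}$. We have $K\subset[-1,1]\times[0,1]$, and the functions $e^{is_js}$ are orthogonal on every interval of length $L_e$. The squared norm on $K_r$ is therefore at most
\[
C\sum|a_j|^2|\xi_j|\delta_j\frac{e^{-2r\im\beta_j}}{1+\im\beta_j}.
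\]
Now use \eqref{eq:basic}. If $|s_j|>k$, then $\im\beta_j\ge(s_j^2-k^2)^{1/2}$, since $t=(\im\beta_j)^2$ solves $t-s_j^2/t=s_j^2-k^2-1$.

\emph{A Carleson condition.} Fix an edge $e$. For all $j\in\cJ$ let $z_j=\xi_j\cdot\bt_e$ and $M_j=b(z_j)\delta_j$. Since $(\xi_j\cdot\bn_e)^2=k^2-z_j^2$, we have $|\xi_j\cdot\bn_e|\le b(z_j)$ and $|\xi_j|\simeq\kk+|z_j|$. We claim that
\begin{equation}\label{eq:Carl}
\sum_{|z_j-t|\le r}M_j\le Cr\qquad(t\in\R,\ r\ge1).
\end{equation}
If the edge of $j$ is equal or parallel to $e$, then $z_j=\pm\tau_j$ and $M_j\simeq1$. Otherwise \eqref{eq:basic} gives $M_j\le C(1+\im\beta_j)\le C(1+|\im z_j|)$. So each single term of the sum is at most $Cr$.

Write $t+ir=k\cos\varphi$ and $B=|k\sin\varphi|$. Then $B^2\ge r(|t|+k)$, and $b\le CB$ on the disc $|z-t|\le r$. If $B<4r$, then $|t|+k\le16r$ and all the indices in the sum have $|s_j|\le Cr$. As $M_j\le C|\xi_j|\delta_j\le C\omega(s_j)^{-1}$, the claim follows from \eqref{eq:A1}.

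If $B\ge4r$, choose for each $j$ a sign with $|\xi_j\cdot\bn_e\pm k\sin\varphi|\ge B$. By \eqref{eq:cot},
\[
\Big|\tan\frac{\zeta_j-\alpha_e\mp\varphi}2\Big|\le\frac{2r}B\le\frac12 .
\]
So these nodes lie in two discs of radius $Cr/B$. By Lemma~\ref{lmm:nodes}(i), all but $4N$ of the terms add up to at most $CB\cdot r/B$. This proves \eqref{eq:Carl}.

\emph{The boundary.} Let $f_j$ be the trace of $e^{-H(\zeta_j)}E_{\zeta_j}$ on $e$. We show that
\begin{equation}\label{eq:Bessel}
\Big[\sum a_jf_j\Big]_{e,\pm}^2\le C\sum|a_j|^2\,\omega(z_j)^{\pm1}/M_j .
\end{equation}
It suffices to treat the indices with $\im z_j\ge0$, the others being handled by reversing the edge. Then $f_j(s)=f_j(0)e^{iz_js}$ with $|f_j(0)|\le1$. For $g\in L^2(\R)$, we have $\int\widehat{f_j}\,g=f_j(0)F(z_j)$, where
\[
F(z)=\int_0^{L_e}e^{izs}\tilde g(s)\,ds,\qquad \tilde g(s)=\int_\R g(\tau)e^{-i\tau s}d\tau .
\]
On the real line, $F$ is a combination of two modulated Hilbert transforms of $g$. The $A_2$ property, and \eqref{eq:temp} with $\chi=e^s$, give $\int\omega^{\mp1}|F(\tau-i)|^2d\tau\le C\int\omega^{\mp1}|g|^2$. The function
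\[
U(z)=\frac{(z+i-k)^{1/2}(z+i+k)^{1/2}}{z+i\kk}
\]
is holomorphic in the upper half-plane, where $|U|\simeq\omega$. By \eqref{eq:Carl}, the masses $M_j$ placed at $z_j+i$ form a Carleson measure. Carleson's theorem, applied to the Hardy function $U^{\mp1/2}F(\cdot-i)$, gives
\[
\sum M_j\,\omega(z_j)^{\mp1}|F(z_j)|^2\le C\int\omega^{\mp1}|g|^2 ,
\]
and \eqref{eq:Bessel} follows by duality.

On $e$, the functions $\kk W_j$ and $\partial_\bt W_j$ are multiples of $f_j$ by factors of squared modulus at most $C|\xi_j|\delta_j\simeq M_j/\omega(z_j)$. For $\partial_\bn W_j$ the bound is $b(z_j)^2\delta_j/|\xi_j|\simeq M_j\omega(z_j)$. So \eqref{eq:Bessel} gives the first inequality of the lemma.
\end{proof}

\subsection*{Step 3}

The lower bound rests on a periodic entire function that vanishes at the nodes and has size $e^H$ away from them, uniformly in $k$. For $j=(e,m)$ set $d_j(\zeta)=|s-\tau_j|$ if $\zeta=\alpha_e+\phi(s)$ with $|s-\tau_j|<1/4$, and $d_j(\zeta)=1$ otherwise. The map $\phi$ is univalent on $|s-\tau_j|<1$ and $|\phi'(\tau_j)|=\delta_j$. Koebe's distortion theorem thus gives
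\begin{equation}\label{eq:Koebe}
d_j(\zeta)\simeq\min\big(1,\dist(\zeta,\zeta_j)/\delta_j\big).
\end{equation}

\begin{lmm}\label{lmm:S}
There is a $2\pi$-periodic entire function $S$ with
\begin{equation}\label{eq:S}
|S|\simeq e^H\prod_{j\in\cJ}d_j .
\end{equation}
The nodes are distinct, and $|S'(\zeta_j)|\ge c\,e^{H(\zeta_j)}/\delta_j$ for $j\in\cJ$.
\end{lmm}

\begin{proof}
For $j=(e,m)$, let $I_j$ be the real interval of length $2\pi/L_e$ centered at $s_j$. Put
\[
D_j(\zeta)=g(\tau_j)-\frac1{|I_j|}\int_{I_j}g(s)\,ds,\qquad g(s)=\log\Big|\sin\frac{\zeta-\alpha_e-\phi(s)}2\Big| .
\]
We first prove that, uniformly in $\zeta$ and $k$,
\begin{equation}\label{eq:sumD}
\sum_j|D_j(\zeta)-\log d_j(\zeta)|\le C .
\end{equation}
Fix $e$ and a point $\zeta$ that is not a node, and let $\tau=\xi\cdot\bt_e$, $\sigma=\xi\cdot\bn_e$. Locally $g=\re G$ with $G$ holomorphic, and by \eqref{eq:cot}
\[
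G'(s)=\frac{\sigma+\beta(s)}{2\beta(s)(s-\tau)} .
\]
Let $\varrho(s)=\dist(s,\{\tau,k,-k\})$. For either determination of $\beta$,
\[
\frac{|\sigma|}{|\beta(s)||s-\tau|}=\prod_\pm\Big(\frac{|\tau\pm k|}{|s\pm k||s-\tau|}\Big)^{1/2}\le\frac2{\varrho(s)} .
\]
Hence $|G'|\le2/\varrho$, and $|G''|\le C/\varrho^2$ by Cauchy's estimate.

Suppose that $\varrho(s_j)\ge2(1+\pi/L_e)$. Then $d_j(\zeta)=1$, and Taylor's formula at $s_j$ gives
\[
|D_j|\le\frac1{|I_j|}\int_{I_j}|\im G'|\,ds+\frac C{\varrho(s_j)^2}.
\]
The last terms have a bounded sum. The integral $\int_\R|\im G'|$ is the variation of the argument of $\sin\frac{\zeta-\zeta'}2$ as $\zeta'$ runs along $\gamma_e$. The sine maps horizontal lines to ellipses and vertical lines to branches of hyperbolas, all centered at $0$ and possibly degenerate. So on each of the three pieces of $\gamma_e$ the argument is monotone and varies by at most $\pi$. These indices therefore contribute $O(1)$ to \eqref{eq:sumD}.

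At most $C$ indices remain. For one of them, let $\Omega=\{s-iy\sgn s_j:s\in I_j,\ 0<y<2\}$, and let $g_\Omega$ be the mean of $g$ on this rectangle. By \cite[Lemma 7.16]{GT}, for $s\in\overline\Omega$,
\[
|g(s)-g_\Omega|\le C\int_\Omega\frac{|\nabla g(z)|}{|s-z|}\,dA(z)\le C\Big(1+\log^+\frac1{\varrho(s)}\Big).
\]
So the mean of $g$ on $I_j$ is $g_\Omega+O(1)$. If $|\tau-\tau_j|\ge1/4$, then also $g(\tau_j)=g_\Omega+O(1)$, and $d_j(\zeta)=1$. If $|\tau-\tau_j|<1/4$, then $g=g_\Omega+O(1)$ on the circle $|s-\tau_j|=1/2$. Inside this circle, $g-\log|s-\tau|$ is harmonic if $\zeta=\alpha_e+\phi(\tau)$, and $g$ is harmonic otherwise. In both cases $g(\tau_j)=g_\Omega+\log d_j(\zeta)+O(1)$. This proves \eqref{eq:sumD}.

Let $\Psi=H+\sum_jD_j$. On a bounded open set all but finitely many $D_j$ are harmonic, so by \eqref{eq:sumD} the tail of the series converges locally uniformly. By \eqref{eq:H}, $H$ is harmonic off $\Gamma$. Its normal derivative jumps by $L_ek|\sinh\eta|$ across the vertical pieces of $\gamma_e$. Across the real axis it jumps by $k$ times the width of $K$ perpendicular to the direction $\theta$, that is, by $\sum_eL_ek\max(0,\sin(\theta-\alpha_e))$. Thus $\Delta H$ is the sum over $e$ of the images of $L_e\,ds$ under $s\mapsto\alpha_e+\phi(s)$. It cancels the Laplacians of the integral terms in the $D_j$.

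So $\Delta\Psi$ is $2\pi$ times the sum of the Dirac masses at the nodes, and $\Psi=\log|S|$ for an entire function $S$. Now \eqref{eq:S} follows from \eqref{eq:sumD}.

To check periodicity, take means in $\theta$. The mean of $\log|\sin\frac{\zeta-\zeta'}2|$ is $\frac12|\eta-\eta'|-\log2$, the mean of $H$ is even in $\eta$, and $\im\phi(-s)=-\im\phi(s)$. So the mean of $\Psi$ is even in $\eta$. As $\Psi$ is harmonic near the real axis, $\int_0^{2\pi}\partial_\eta\Psi\,d\theta=0$ there. The argument of $S$ therefore has no increment over a period, and $S$ is periodic.

It remains to separate the nodes. At $\zeta_j$, at most one factor $d_l$ per edge differs from $1$. Suppose that $d_l(\zeta_j)<1$, where $l$ belongs to an edge $e'\ne e$, and by symmetry that $\eta_j>0$. Then $\zeta_j=\alpha_{e'}+\phi(s)$ with $s$ in the fourth quadrant. Both $\vartheta=\re\phi(\tau_j)$ and $\vartheta'=\re\phi(s)$ lie in $(0,\pi/2)$, and \eqref{eq:curve} gives $\im s=-\sin\vartheta'/\sin\vartheta$. By \eqref{eq:sin},
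\[
d_l(\zeta_j)\ge|1+\im s|\ge|\sin\vartheta-\sin\vartheta'|\ge1-\cos(\alpha_e-\alpha_{e'})\ge c .
\]
So the nodes are distinct, and the bound on $S'$ follows from \eqref{eq:S} and \eqref{eq:Koebe}.
\end{proof}

\subsection*{Step 4}

We now recover the coefficients of a sum of waves from its boundary values. This requires a bound for Cauchy integrals at the nodes.

\begin{lmm}\label{lmm:Cauchy}
For $f\in L^2(\gamma_e)$,
\[
\sum_{j\in\cJ}\delta_j\Big|\int_{\gamma_e}\frac{Se^{-H}f}{\sin\frac{\zeta-\zeta_j}2}\,d\zeta\Big|^2\le C\int_{\gamma_e}|f|^2|d\zeta| .
\]
\end{lmm}

\begin{proof}
Cut $\gamma_e$ into straight segments $I$ with lengths in $[1/2,1]$. If $\dist(\zeta_j,I)\ge1$, the integral over $I$ is at most $Ce^{-\dist(\zeta_j,I)/2}\|f\|_I$. These contributions are summed by Schur's test and Lemma~\ref{lmm:nodes}(i).

Each node is within distance $1$ of at most $C$ segments. So it remains to treat one segment $I$ and the nodes near it. There the kernel is $2/(\zeta-\zeta_j)+O(1)$ up to sign, and the bounded part is handled by Lemma~\ref{lmm:nodes}(i). Move $\zeta_j$ by $\delta_j$ perpendicularly away from the line of $I$, to a point $\zeta_j'$. By \eqref{eq:S} and \eqref{eq:Koebe},
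\[
|S|e^{-H}\Big|\frac1{\zeta-\zeta_j}-\frac1{\zeta-\zeta_j'}\Big|\le\frac{C\delta_j}{|\zeta-\zeta_j'|^2},\qquad\zeta\in I,
\]
which is at most $C$ times the Poisson kernel at $\zeta_j'$. We are left with the Cauchy integral of $Se^{-H}f1_I$ and the Poisson integral of $|f|1_I$, evaluated at $\zeta_j'$.

If a disc of radius $r$ centered on the line contains $\zeta_j'$, then it contains $\zeta_j$, and $\delta_j\le r$. By Lemma~\ref{lmm:nodes}(i), the masses $\delta_j$ placed at $\zeta_j'$ form a Carleson measure on each side of the line. Carleson's theorem concludes the proof.
\end{proof}

For $u\in X$, and with $\xi=\xi(\zeta)$, $\tau=\xi\cdot\bt_e$, $\sigma=\xi\cdot\bn_e$, define
\[
\rho_e(\zeta)=\int_e\Big(\partial_\bn u+i\sigma u-\cot\frac{\zeta-\zeta_0}2\,(\partial_\bt u-i\tau u)\Big)e^{-i\xi\cdot x}ds .
\]
The first two terms are those of Green's formula. The last one cancels the slow decay caused by the vertices. For $j\in\cJ$ let
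\[
F_j(\zeta)=\frac{S(\zeta)}{2S'(\zeta_j)\sin\frac{\zeta-\zeta_j}2}\;\frac{\sin\frac{\zeta-\zeta_0}2}{\sin\frac{\zeta_j-\zeta_0}2},\qquad
\Lambda_j(u)=\frac1{4\pi i}\sum_e\int_{\gamma_e}F_j\rho_e\,d\zeta .
\]
The function $F_j$ is entire and periodic, and $F_je^{-H}$ is bounded. It equals $1$ at $\zeta_j$, and it vanishes at $\zeta_0$ and at the other nodes.

\begin{lmm}\label{lmm:dual}
For $u\in X$,
\begin{equation}\label{eq:dual}
\sum_{j\in\cJ}\frac{|\xi_j|}{\delta_j}e^{2H(\zeta_j)}|\Lambda_j(u)|^2\le C\|u\|_*^2 .
\end{equation}
Moreover, $\Lambda_j(E_{\zeta'})=F_j(\zeta')$ for every $\zeta'$.
\end{lmm}

\begin{proof}
By Lemma~\ref{lmm:nodes}(ii), $k|\sin\frac{\zeta-\zeta_0}2|^2\simeq|\xi|$ on $\Gamma$ and at the nodes, and the cotangent in $\rho_e$ is bounded on $\Gamma$. We claim that
\begin{equation}\label{eq:rho}
\int_{\gamma_e}|\rho_e|^2e^{2H}|\xi|\,|d\zeta|\le C\|u\|_*^2 .
\end{equation}
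On $\gamma_e$, $\tau$ is real, $\sigma=\beta(\tau)$, and
\[
e^H|\rho_e|=\Big|\widehat{\partial_\bn u}+i\sigma\widehat u-\cot\frac{\zeta-\zeta_0}2\,\big(\widehat{\partial_\bt u}-i\tau\widehat u\big)\Big| .
\]
The measure $|\xi||d\zeta|$ equals $w(\tau)d\tau$, where $w=|\xi|/|\sigma|\le C\big(1+\sum_\pm k^{1/2}|\tau\pm k|^{-1/2}\big)$.

For $|\tau|\ge2\kk$ we have $w\simeq\omega\simeq1$. It is enough to note that the coefficient of $\widehat u$ has modulus
\[
\Big|\sigma+\tau\cot\frac{\zeta-\zeta_0}2\Big|=k\,\frac{|\cos(\frac{\zeta+\zeta_0}2-\alpha_e)|}{|\sin\frac{\zeta-\zeta_0}2|}\le Ck .
\]
For $|\tau|\le2\kk$ we treat the three terms separately. We have $w|\sigma|^2\le C\kk^2\omega$, which bounds the second. We have $\int w\le C\kk$ on this range, which bounds the third by \eqref{eq:vertex} and Lemma~\ref{lmm:norms}(b). For the first, $w\le C\omega^{-1}$ at distance at least $1$ from $\pm k$. On the rest, $\int w\le C\kk^{1/2}\simeq\omega^{-1}$, and the second bound of \eqref{eq:temp} applies. This proves \eqref{eq:rho}.

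Now \eqref{eq:dual} follows from the lower bound on $S'(\zeta_j)$ and from Lemma~\ref{lmm:Cauchy}, applied to $f=k^{1/2}e^H\rho_e\sin\frac{\zeta-\zeta_0}2$.

Let $u=E_{\zeta'}$ with $\zeta'\notin\Gamma$, and let $\xi'=\xi(\zeta')$. By \eqref{eq:cot},
\[
\rho_e(\zeta)=\mathcal C(\zeta)\Big(e^{i(\xi'-\xi)\cdot v_{e+1}}-e^{i(\xi'-\xi)\cdot v_e}\Big),\qquad
\mathcal C(\zeta)=\cot\frac{\zeta-\zeta'}2-\cot\frac{\zeta-\zeta_0}2 .
\]
Collecting the terms vertex by vertex,
\[
\Lambda_j(E_{\zeta'})=\frac1{4\pi i}\sum_e\int_{\gamma_{e-1}-\gamma_e}F_j\,\mathcal C\,e^{i(\xi'-\xi)\cdot v_e}\,d\zeta .
\]
The chain $\gamma_{e-1}-\gamma_e$ is the positively oriented boundary of $\Sigma_e^+\cup\Sigma_e^-$. By \eqref{eq:H}, the integrand is $O(e^{-|\eta|})$ at infinity in these half-strips. Since $F_j(\zeta_0)=0$, its only pole is $\zeta'$, with residue $2F_j(\zeta')$. This pole lies in exactly one of the $2N$ half-strips, which gives the identity. It extends to $\zeta'\in\Gamma$ by continuity.
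\end{proof}

\subsection*{Step 5}

Only completeness is left to prove.

\begin{thm}\label{thm:Riesz}
Let $K$ be a convex polygon and $k>0$. Every $u\in\T$ has a unique expansion $u=\sum_{j\in\cJ_0}a_jW_j$ with $a\in\ell^2$. For all $a\in\ell^2$, the sum $u$ satisfies
\begin{gather}
c\|a\|^2\le\|u\|_*^2\le C\|a\|^2,\label{eq:R1}\\
c\|a\|^2\le\|\cI u\|_{\partial K}^2\simeq\|u\|_\partial^2\le C\kk^{1/2}\|a\|^2,\label{eq:R2}
\end{gather}
with constants that depend only on the shape of $K$. In particular, the Gram matrix of any finite subfamily has condition number at most $C$ in the flux norm, and at most $C\kk^{1/2}$ in the UWVF norm.
\end{thm}

\begin{proof}
Let $u=\sum a_jW_j$ be a finite sum. The upper bound in \eqref{eq:R1} is Lemma~\ref{lmm:upper}. By Lemma~\ref{lmm:dual}, $a_j=(|\xi_j|/\delta_j)^{1/2}e^{H(\zeta_j)}\Lambda_j(u)$ for $j\in\cJ$, and $\sum_{\cJ}|a_j|^2\le C\|u\|_*^2$. The triangle inequality then gives $\|a_0W_0\|_*\le C\|u\|_*$, while $\|W_0\|_*\ge c$ by Lemma~\ref{lmm:norms}(b). This proves \eqref{eq:R1}. Lemma~\ref{lmm:norms} and \eqref{eq:Rel} give \eqref{eq:R2}. Both extend to $\ell^2$ by continuity.

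Let $\ell$ be a bounded linear functional on $X$ that vanishes on every $W_j$. We must show that it vanishes on $\T$. In the rest of the proof, constants may depend on $k$ and $\ell$.

The function $f(\zeta)=\ell(E_\zeta)/S(\zeta)$ is entire and periodic. By \eqref{eq:S}, $\log|f|\le C+|\eta|+\sum_j\log(1/d_j)$. By \eqref{eq:Koebe} and Lemma~\ref{lmm:nodes}(i), the integral of the last sum over any unit disc is bounded. Subharmonicity gives $|f|\le Ce^{|\eta|}$, so $f$ is a combination of $1$ and $e^{\pm i\zeta}$.

Take a vertical line on which $\sin(\theta-\alpha_e)\ne0$ for all $e$. On it $\|E_\zeta\|_\partial\le Ce^{|\eta|/2}e^H$, and all the $d_j$ equal $1$ for large $|\eta|$. So $f=O(e^{|\eta|/2})$ there, and $f$ is constant. Since $f(\zeta_0)=0$, $\ell$ vanishes on all plane waves.

The restriction of $\ell$ to $H^2(\R^2)$ is a distribution in $H^{-2}$ supported in $\overline K$. Its Fourier transform vanishes on the smooth complex curve $\xi\cdot\xi=k^2$, and so is an entire multiple of $k^2-\xi\cdot\xi$. By \cite[Theorem 7.3.2]{Hor} it equals $\cL w$ with $w$ supported in the convex set $\overline K$, and $w\in L^2$ by ellipticity. Hence $\ell(u)=\int_Kw\,\cL u=0$ for $u\in H^2(K)\cap\T$, and these functions are dense in $\T$.
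\end{proof}

\section{Extension to a variable wavenumber}\label{sec:ext}

We return to \eqref{eq:Helm} and to the GPWs of Algorithm~\ref{algo}. The variation of the medium and the error of its Taylor polynomial are measured by
\[
\eps=\kk^{-1}\sup_{\mathbb D}|V|,\qquad \eps'=\kk^{-1}\sup_K|\kappa^2-k^2-V| .
\]
In the original variables, the factor $\kk^{-1}$ becomes $h^2/(1+kh)$ and $\mathbb D$ has radius $2h$.

\subsection{The construction process}

The least-norm normalization keeps the amplitudes close to $1$, uniformly in the direction and in the order. The argument is that of complex geometrical optics \cite{SU}, with a right inverse obtained by Malgrange's division method.

\begin{lmm}\label{lmm:amp}
If $\eps\le c$, then $\|Q_j-1\|_{\mathcal H}\le C\eps$ for all $j\in\cJ_0$ and all $q$.
\end{lmm}

\begin{proof}
Pair $f\in\mathcal H$ with a polynomial $g=\sum g_\nu z^\nu$ by $\langle f,g\rangle=(g(\partial)f)(0)$. By Stirling's formula, the dual norm satisfies
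\[
\|g\|_{\mathcal H'}^2=\sum_\nu\nu!^2\,4^{-|\nu|}|g_\nu|^2\simeq\int_{\C^2}|g|^2\prod_{l=1,2}\frac{e^{-4|z_l|}}{(1+|z_l|)^{1/2}} .
\]
The operator $\Delta+2i\xi_j\cdot\nabla$ is $P(\partial)$, with $P(z)=(z+i\xi_j)\cdot(z+i\xi_j)+k^2$. Malgrange's inequality, which follows from \cite[Lemma 7.3.12]{Hor}, states that for all polynomials $P$ of degree two and all entire $g$,
\[
|g(z)|\sum_{|\nu|\le2}|\partial^\nu P(z)|\le C\int_{|z'-z|<1}|Pg|
\]
with an absolute constant. Here the sum is at least $c\kk$. Indeed $\partial_1^2P=2$, and either $|\nabla P|\ge k$ or $|P|\ge3k^2/4$. The weight above varies by a bounded factor on unit balls, so $\kk\|g\|_{\mathcal H'}\le C\|Pg\|_{\mathcal H'}$.

For $f\in\mathcal H$, the functional $Pg\mapsto\langle f,g\rangle$ therefore has norm at most $C\|f\|_{\mathcal H}/\kk$. Its extension of least norm is an element $\mathcal Mf\in\mathcal H$ with $P(\partial)\mathcal Mf=f$. This defines a linear operator $\mathcal M$ of norm at most $C/\kk$.

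Multiplication by $V$ has norm at most $\eps\kk$ on $\mathcal H$. For small $\eps$, the equation $f=-\mathcal M(V(1+f))$ thus has a solution with $\|f\|_{\mathcal H}\le C\eps$, and $(P(\partial)+V)(1+f)=0$. The Taylor polynomial of degree $q+1$ of $(1+f)/(1+f(0))$ solves \eqref{eq:sys} and is within $C\eps$ of $1$. The solution of least norm is at least as close, since $\|Q\|_{\mathcal H}^2=1+\|Q-1\|_{\mathcal H}^2$ for solutions of \eqref{eq:sys}.
\end{proof}

\subsection{Conditioning and approximation properties}

We transfer Theorem~\ref{thm:Riesz} by expanding the amplitudes in powers of $x$, a device due to Duffin and Eachus \cite{DE}.

\begin{thm}\label{thm:GPW}
There is $\eps_0>0$, depending only on the shape of $K$, such that the following holds for all $k>0$ and $q\ge1$ with $\eps+\eps'\le\eps_0$. Let $\eps_q=\eps q^32^{-q}+\eps'$.
\begin{itemize}
\item[(i)] The bounds \eqref{eq:R1} and \eqref{eq:R2} hold for the sums $\sum_{j\in\cJ_0}a_jG_j$.
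\item[(ii)] For every solution $u\in X$ of \eqref{eq:Helm} there is $a\in\ell^2$, with $\|a\|\le C\|u\|_*\le C\|u\|_\partial$, such that
\[
\Big\|u-\sum a_jG_j\Big\|_\partial+\Big\|u-\sum a_jG_j\Big\|_{1,K}\le C\eps_q\|u\|_* .
\]
\item[(iii)] For $R\ge k$, let $u_R$ be the part of this sum that involves the at most $R|\partial K|/\pi+N+1$ functions of Algorithm~\ref{algo}. Then, for all $r>0$,
\[
\|u-u_R\|_{1,K_r}\le C\Big(e^{-r\sqrt{R^2-k^2}}+\eps_q\Big)\|u\|_* .
\]
\end{itemize}
\end{thm}

\begin{proof}
The space $X$ is complete for the norm $\|u\|_X=\|u\|_*+\|\cL u\|_K$. Let $\Pi u$ be the element of $\T$ with $\cI\Pi u=\cI u$. By \eqref{eq:Rel} and Lemma~\ref{lmm:norms}(c),
\begin{equation}\label{eq:Pi}
\|u-\Pi u\|_X+\|u-\Pi u\|_\partial+\|u-\Pi u\|_{1,K}\le C\|\cL u\|_K .
\end{equation}
Theorem~\ref{thm:Riesz} and Lemma~\ref{lmm:upper} give $\kk\|\Pi u\|_K\le C\|\Pi u\|_*$. Hence $\kk\|u\|_K\le C\|u\|_X$, and
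\begin{equation}\label{eq:small}
\|(\kappa^2-k^2)u\|_K\le C\eps_0\|u\|_X,\qquad u\in X .
\end{equation}

Write $\cW a=\sum a_jW_j$ and $\cG a=\sum a_jG_j$, first for finite sums. By Lemma~\ref{lmm:amp}, the coefficients of $Q_j$ satisfy $|\mu_{j,\nu}|\le C\eps2^{-|\nu|}$ for $\nu\ne0$. We have
\[
\cG a-\cW a=\sum_{\nu\ne0}x^\nu\sum_ja_j\mu_{j,\nu}W_j ,
\]
and $|x|\le1$ on $K$. Lemmas~\ref{lmm:norms}(a) and~\ref{lmm:upper} therefore give
\begin{equation}\label{eq:pert}
\|\cG a-\cW a\|_*+\kk\|\cG a-\cW a\|_K\le C\eps\|a\| .
\end{equation}
Next, $(\cL+V)G_j=Z_jW_j$, with $Z_j=\Delta Q_j+2i\xi_j\cdot\nabla Q_j+VQ_j$. The coefficient of $x^\nu$ in $Z_j$ vanishes for $|\nu|<q$ by \eqref{eq:sys}. Otherwise it is at most $C\eps(1+|\xi_j|)|\nu|^22^{-|\nu|}$. The same expansion and the second bound of Lemma~\ref{lmm:upper} give $\|(\cL+V)\cG a\|_K\le C\eps q^32^{-q}\|a\|$. Since $\kk\|\cG a\|_K\le C\|a\|$, we obtain
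\begin{equation}\label{eq:res}
\|\cL\cG a\|_K\le C\eps\|a\|,\qquad\|(\Delta+\kappa^2)\cG a\|_K\le C\eps_q\|a\| .
\end{equation}
So $\cG$ extends to a bounded map $\ell^2\to X$. For small $\eps_0$, \eqref{eq:pert} gives \eqref{eq:R1} for $\cG a$. Then \eqref{eq:R2} follows from Lemma~\ref{lmm:norms}, \eqref{eq:Rel} and \eqref{eq:res}. This proves (i).

By \eqref{eq:Pi}, \eqref{eq:pert} and \eqref{eq:res}, $\|\Pi\cG a-\cW a\|_*\le C\eps\|a\|$. So $\Pi\cG:\ell^2\to\T$ is an isomorphism with a uniformly bounded inverse. If $u$ solves \eqref{eq:Helm}, then \eqref{eq:small} gives $\|\cL u\|_K\le C\eps_0\|u\|_*$. Hence $\|\Pi u\|_*\le C\|u\|_*$, and $\|u\|_*\le C\|u\|_\partial$ by Lemma~\ref{lmm:norms}(c).

Take $a=(\Pi\cG)^{-1}\Pi u$ and $w=u-\cG a$. Since $\Pi w=0$, \eqref{eq:Pi}, \eqref{eq:small} and \eqref{eq:res} give
\[
\|\cL w\|_K\le\|(\Delta+\kappa^2)\cG a\|_K+\|(\kappa^2-k^2)w\|_K\le C\eps_q\|a\|+C\eps_0\|\cL w\|_K .
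\]
We absorb the last term and apply \eqref{eq:Pi} to get (ii). For (iii), expand the omitted terms in powers of $x$ once more, and use the last statement of Lemma~\ref{lmm:upper}.
\end{proof}

\begin{rmk}
In the original variables, let $\kappa^2=k_0^2\,\mathfrak n(x)$ with $\mathfrak n$ analytic, and let $h$ be small compared with its radius of analyticity. Where $\mathfrak n$ is bounded below by a positive constant, take $k=\kappa(0)$. Then $\eps\le Ck_0h^2$ and $\eps'\le Ck_0h^22^{-q}$, with $C$ depending on $\mathfrak n$. So Theorem~\ref{thm:GPW} covers elements that are about $k_0^{1/2}$ wavelengths across, and the order $q$ needed for a given accuracy does not grow with $k_0$. On an element that meets a cut-off $\mathfrak n=0$, take $k$ arbitrarily small. The theorem then applies for $h\le ck_0^{-2/3}$, which is the Airy scale.
\end{rmk}

\section{Optimality}\label{sec:opt}

The wavenumber is again constant. By a plane wave we now mean any nonzero multiple of $E_\zeta$, with $\zeta$ real or complex.

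\subsection{Growth with the frequency}

The factor $\kk^{1/2}$ in \eqref{eq:R2} is necessary for any family that gives even a rough approximation of one particular solution.

\begin{thm}\label{thm:opt}
For every $k>0$ there is a nonzero $u^\sharp\in\T$ with the following property. If the span of the plane waves $w_1,\dots,w_p$ contains a function $v$ with $\|u^\sharp-v\|_\partial\le\frac12\|u^\sharp\|_\partial$, then their Gram matrix for $\|\cdot\|_\partial$ has condition number at least $c\kk^{1/2}$.
\end{thm}

\begin{proof}
We may assume that $k$ is large. Use the coordinates of an edge, with the origin moved to its midpoint. Fix $y_0>0$ with $[-y_0,y_0]\times(0,y_0]\subset K$. For $0\le y\le y_0$ consider the functional
\[
\ell_y(u)=\int_{-y_0}^{y_0}e^{-iks}u(s,y)\,ds
\]
on $(\T,\|\cdot\|_\partial)$. Clearly $\|\ell_0\|^2\le Ck^{-2}$. Also $|\ell_{y_0}(u)|^2\le C(\|u\|_{\partial K}^2+\|u\|_K\|\nabla u\|_K)$, so $\|\ell_{y_0}\|^2\le Ck^{-1}$ by \eqref{eq:Rel}.

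Let $y_1=k^{-1/4}$. Take a smooth $\psi\ge0$, supported in $[-1,1]$ and with integral one, and form the beam
\[
u(s,y)=\int\psi(t)\exp\Big(i\sqrt k\,t\,(y-y_1)+is\sqrt{k^2-kt^2}\Big)dt .
\]
The function $\sqrt{k^2-kt^2}-k$ takes values in $[-1,0]$ and has a bounded derivative. So $\re\ell_{y_1}(u)\ge c$, and an integration by parts gives $|u|+k^{-1}|\nabla u|\le C(1+\sqrt k|y-y_1|)^{-1}$ on $\overline K$. Every edge, horizontal or not, thus contributes at most $Ck^{3/2}$ to $\|u\|_\partial^2$. Hence $\|\ell_{y_1}\|^2\ge ck^{-3/2}$.

Let $u^\sharp$ be the Riesz representative of $\ell_{y_1}$. Let $A\le B$ be the extreme eigenvalues of the Gram matrix, and let $\mathcal N(y)=\sum_l|\ell_y(w_l)|^2$. Then $\mathcal N(y)\le B\|\ell_y\|^2$. The orthogonal projection of $u^\sharp$ on the span has squared norm at least $\frac34\|u^\sharp\|_\partial^2$, so $\mathcal N(y_1)\ge\frac34A\|\ell_{y_1}\|^2$.

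Since $w_l$ is a plane wave, $|\ell_y(w_l)|^2$ is a constant times a real exponential of $y$. H\"older's inequality, with $\vartheta=y_1/y_0$, gives
\[
cAk^{-3/2}\le\mathcal N(y_1)\le\mathcal N(0)^{1-\vartheta}\mathcal N(y_0)^\vartheta\le CBk^{-2+\vartheta}.
\]
As $k^\vartheta\le C$, we get $B/A\ge ck^{1/2}$.
\end{proof}

\subsection{High order convergence up to the boundary}

The expansion of Theorem~\ref{thm:Riesz} converges exponentially inside $K$. On $\partial K$ it may converge slowly, like the Fourier series of a non-periodic function. This is true of every well-conditioned family, by an analogue of Schaback's uncertainty relation for radial basis functions \cite{Sch}.

\begin{prop}\label{prop:unc}
Suppose that $p$ plane waves have a Gram matrix of condition number $\mathcal K$, for some Hilbert norm. There is a real $\theta$ such that, for every $v$ in their span, the error $w=E_\theta-v$ satisfies
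\[
\|w\|+k^{-1}\|(\partial_1+i\partial_2)w\|\ge\frac{\|E_\theta\|}{2p\sqrt{\mathcal K}} .
\]
\end{prop}

\begin{proof}
Let $\zeta^{1},\dots,\zeta^{p}$ be the directions, and choose $\theta$ with $|e^{i\theta}-e^{i\zeta^{l}}|\ge1/p$ for all $l$. The operator $\mathcal D=(ik)^{-1}(\partial_1+i\partial_2)-e^{i\theta}$ multiplies $E_\zeta$ by $e^{i\zeta}-e^{i\theta}$. So $\|\mathcal Dw\|=\|\mathcal Dv\|\ge\|v\|/(p\sqrt{\mathcal K})$. Now use $\|E_\theta\|\le\|w\|+\|v\|$.
\end{proof}

High order accuracy on $\partial K$ thus requires some small eigenvalues. Very few are needed. Let $\mathbb V_n$ be spanned by $W_0$, by the $W_j$ with $|s_j|\le e^3(k+n)$, and by $2n+1$ classical plane waves with equispaced real directions. By Theorem~\ref{thm:Riesz} and interlacing, the Gram matrix of this family has at most $2n+1$ eigenvalues below $c$, whatever the frequency.

\begin{prop}\label{prop:enrich}
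Let $K'$ be an open convex polygon containing $\overline K$. Let $u$ belong to the space $\T$ of $K'$, with $\|u\|_\partial\le1$ on $K'$. For all $k>0$ and $n\ge1$ there is $v\in\mathbb V_n$ with $\|u-v\|_*\le Ce^{-cn}$ on $K$. The constants depend only on $K$ and $K'$.
\end{prop}

\begin{proof}
Define $T\ge1$ by $ke^T=e(k+n)$, and let $J=\{j\in\cJ:|\eta_j|>T+2\}$. All the $W_j$ with $j\notin J$ belong to $\mathbb V_n$. For $|\eta|\le T+1$ set
\[
\Phi(\zeta)=\sum_{j\in J}\frac{F_j(\zeta)}{S(\zeta)}E_{\zeta_j} .
\]
By Lemma~\ref{lmm:S}, the coefficient of $W_j$ in this sum is at most $Ce^{T-|\eta_j|}(|\xi_j|\delta_j)^{1/2}$. By Lemmas~\ref{lmm:nodes}(i) and~\ref{lmm:upper}, $\Phi$ is a periodic holomorphic function with $\|\Phi\|_*^2\le Cke^T$.

By Lemma~\ref{lmm:dual}, $S(\zeta)\Phi(\zeta)$ is the part of the expansion of $E_\zeta$ indexed by $J$. So $E_\zeta-S(\zeta)\Phi(\zeta)\in\mathbb V_n$. Since $S$ has no real zero, $\Phi$ takes values in $\mathbb V_n$ at the $2n+1$ equispaced directions. Its trigonometric interpolant at these points then takes all its values in $\mathbb V_n$. The $m$th Fourier coefficient of $\Phi$ has norm at most $C\sqrt{k+n}\,e^{-|m|(T+1)}$, so the aliasing formula gives, in the flux norm,
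\begin{equation}\label{eq:pwapp}
\dist(e^{-H(\zeta)}E_\zeta,\mathbb V_n)\le C\sqrt{k+n}\;e^{-n},\qquad|\eta|\le T .
\end{equation}

Expand $u=\sum a_lW_l'$ in the basis of $K'$, with $\|a\|\le C$. By Lemma~\ref{lmm:nodes}(i) and \eqref{eq:basic}, $\sum_l\sup_{K'}|W_l'|^2\le C/\kk$. By \eqref{eq:pwapp} and the Cauchy--Schwarz inequality, the terms whose directions satisfy $|\eta|\le T$ have a sum within $C\sqrt n\,e^{-n}$ of $\mathbb V_n$. The other terms have wave vectors $\xi_l'$ with $|\im\xi_l'|\ge c|\xi_l'|\ge c(k+n)$. Since $\overline K$ is at positive distance from $\partial K'$, they satisfy $|W_l'|\le Ce^{-c|\xi_l'|}$ on $\overline K$. Their sum therefore has norm at most $Ce^{-cn}$.
\end{proof}

\section{Conclusion}

On convex polygons, plane waves with the directions \eqref{eq:intro} and one additional direction form a Riesz basis of the Helmholtz solutions. Their condition number does not depend on the number of waves, and its growth like $\sqrt{1+kh}$ in the UWVF norm is the best possible. With least-norm amplitudes, GPWs inherit these bounds on elements many wavelengths across. High order accuracy up to the boundary has a cost in conditioning, which for a constant wavenumber can be confined to logarithmically many eigenvalues.

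These results concern the element matrices. The conditioning of an assembled system also depends on the chosen formulation. We have not optimized the constants, and their size in practice remains to be measured. The case $kh^2\gg1$ for a variable wavenumber is left open, and so is the case of three dimensions. On tetrahedra the construction cannot be repeated face by face, since triangles have no Riesz basis of exponentials with real frequencies \cite{OC,Wan}.

\begin{thebibliography}{99}\small

\bibitem{BBDT} H. Barucq, A. Bendali, J. Diaz, S. Tordeux, Local strategies for improving the conditioning of the plane-wave Ultra-Weak Variational Formulation, \emph{J. Comput. Phys.} 441 (2021), 110449.

\bibitem{CD} O. Cessenat, B. Despr\'es, Application of an ultra weak variational formulation of elliptic PDEs to the two-dimensional Helmholtz problem, \emph{SIAM J. Numer. Anal.} 35 (1998), 255--299.

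\bibitem{CN} J. Coyle, N. Nigam, The whys and hows of conditioning of DG plane wave Trefftz methods: a single element, arXiv:2509.14500.

\bibitem{Des} W. Desmet, \emph{A wave based prediction technique for coupled vibro-acoustic analysis}, PhD thesis, KU Leuven, 1998.

\bibitem{DE} R. J. Duffin, J. J. Eachus, Some notes on an expansion theorem of Paley and Wiener, \emph{Bull. Amer. Math. Soc.} 48 (1942), 850--855.

\bibitem{Fok} A. S. Fokas, Two-dimensional linear partial differential equations in a convex polygon, \emph{Proc. R. Soc. Lond. A} 457 (2001), 371--393.

\bibitem{FI} I. Fontana, L.-M. Imbert-G\'erard, Generalized Plane Wave quasi-Trefftz spaces for wave propagation in inhomogeneous media, arXiv:2508.09435.

\bibitem{GDP} N. Galante, B. Despr\'es, E. Parolin, A Trefftz Continuous Galerkin method for Helmholtz problems, arXiv:2512.02145.

\bibitem{GMP} N. Galante, A. Moiola, E. Parolin, Stable approximation of Helmholtz solutions in the 3D ball using evanescent plane waves, \emph{SMAI J. Comput. Math.} 11 (2025), 435--472.

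\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gri} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{HMP} R. Hiptmair, A. Moiola, I. Perugia, A survey of Trefftz methods for the Helmholtz equation, \emph{Lect. Notes Comput. Sci. Eng.} 114 (2016), 237--278.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{HW} Q. Hu, Z. Wang, A geometric optics ansatz-based plane wave method for two dimensional Helmholtz equations with variable wave numbers, arXiv:2012.14250.

\bibitem{HMK} T. Huttunen, P. Monk, J. P. Kaipio, Computational aspects of the ultra-weak variational formulation, \emph{J. Comput. Phys.} 182 (2002), 27--46.

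\bibitem{IG} L.-M. Imbert-G\'erard, Amplitude-based generalized plane waves: new quasi-Trefftz functions for scalar equations in two dimensions, \emph{SIAM J. Numer. Anal.} 59 (2021), 1663--1686.

\bibitem{IGD} L.-M. Imbert-G\'erard, B. Despr\'es, A generalized plane-wave numerical method for smooth nonconstant coefficients, \emph{IMA J. Numer. Anal.} 34 (2014), 1072--1103.

\bibitem{IGS} L.-M. Imbert-G\'erard, G. Sylvand, A roadmap for Generalized Plane Waves and their interpolation properties, \emph{Numer. Math.} 149 (2021), 87--137.

\bibitem{LL} B. Ya. Levin, Yu. I. Lyubarskii, Interpolation by means of special classes of entire functions and related expansions in series of exponentials, \emph{Math. USSR-Izv.} 9 (1975), 621--662.

\bibitem{Mel} J. M. Melenk, \emph{On generalized finite element methods}, PhD thesis, University of Maryland, 1995.

\bibitem{MGP} A. Moiola, N. Galante, E. Parolin, Trefftz methods with evanescent plane waves, arXiv:2604.18175.

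\bibitem{MHP} A. Moiola, R. Hiptmair, I. Perugia, Plane wave approximation of homogeneous Helmholtz solutions, \emph{Z. Angew. Math. Phys.} 62 (2011), 809--837.

\bibitem{OC} J. Ortega-Cerd\`a, There are no Riesz bases of exponentials in balls and triangles, arXiv:2609.18426.

\bibitem{PHM} E. Parolin, D. Huybrechs, A. Moiola, Stable approximation of Helmholtz solutions in the disk by evanescent plane waves, \emph{ESAIM Math. Model. Numer. Anal.} 57 (2023), 3499--3536.

\bibitem{Sch} R. Schaback, Error estimates and condition numbers for radial basis function interpolation, \emph{Adv. Comput. Math.} 3 (1995), 251--264.

\bibitem{Sed} A. M. Sedletskii, Bases of exponential functions in the spaces $E^p$ on convex polygons, \emph{Math. USSR-Izv.} 13 (1979), 387--404.

\bibitem{SU} J. Sylvester, G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.

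\bibitem{Wan} Z. Wan, Sets with no Riesz bases of exponentials, arXiv:2609.16674.

\end{thebibliography}
\end{document}
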